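# On the sixth-order law for fermion level crossing under chiral gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral charge required by the gravitational anomaly is shared between particles and the vacuum. Using a toy field and an assumed Landau-like dispersion, Kamada and Kume conjectured that the vacuum takes most of it under weak chiral gravitational waves (GWs). We prove this conjecture for classical GW backgrounds and compute the share of the particles. For any time dependence, and any final transverse-traceless field with $|h|\le1/2$, the net particle number is at most $\frac13\int d^3x\,|h|^3|\partial h|^3$. The sixth power is sharp. For a Gaussian background with polarized spectra $\mathcal P_{\rm R,L}$, the net density per right-handed Weyl fermion is $\left[\int dk\,(\mathcal P_{\rm R}-\mathcal P_{\rm L})\right]^3/(24576\pi^2)$, with a controlled error. The anomaly itself is quadratic in $h$. We also show that this suppression does not reduce the baryon yield of a hot ideal plasma in equilibrium, because the factor $28/79$ multiplies the whole charge, including its vacuum part.

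## 1 Introduction

The chiral anomaly [1] determines how much chiral charge an external field produces, but it does not say what carries the charge. In parallel electric and magnetic fields the carriers are particles, lifted out of the Dirac sea along the lowest Landau level [2]. In general, part of the charge stays in the sea as an asymmetry of the energy spectrum, measured by the eta invariant [3]. In an isotropic SU(2) field, for example, particles carry only one sixth of the total [4].

The same question arises for the gravitational anomaly [5]. In gravitational leptogenesis [6], chiral GWs generate a lepton number, which sphalerons are assumed to convert into baryon number at the equilibrium ratio [7]. An early argument suggested level crossing at linear order in the GW amplitude [8]. On the other hand, the vacuum dominates in the solvable Bianchi type-IX [9] and type-II [10] spacetimes.

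Kamada and Kume [11] took up the problem for weak spin-2 fields around flat space. They assumed a Landau-like dispersion for a toy configuration and conjectured that level crossing is inefficient. They also pointed out that the baryon yield would be reduced if sphalerons cannot act on the vacuum charge. Later applications have either used the integrated anomaly [12] or introduced a free efficiency factor, noting that it has not been computed for gravity [13].

Two known results are the starting point of our analysis. Bär and Strohmaier [14, 15] identified the net number of created particles with a spectral flow, without assuming adiabaticity. Downes, Levitin and Vassiliev [16] found the second-order shift of the lowest Dirac level on a fixed torus; the corresponding spin-connection term was considered for GWs in Ref. [17]. These results do not give a density of crossings. In a large volume the level spacing vanishes, so perturbation theory for individual levels no longer applies.

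In this work, we count the crossings by operator inequalities whose constants do not depend on the volume. We obtain a bound for every weak GW field, and the exact leading density for periodic and Gaussian backgrounds. We then determine what happens to the vacuum charge in a hot plasma.

Sec. 2 defines the two contributions to the charge. Sec. 3 develops the counting method, and Sec. 4 applies it to GWs. Sec. 5 discusses leptogenesis, and Sec. 6 summarizes. Two technical proofs are given in the appendices. Our conventions are as follows.

- Space is a cubic torus of comoving side $\ell$ and volume $V=\ell^3$. Fermions are antiperiodic, so $p=-i\nabla$ takes values in $(2\pi/\ell)(\mathbb Z+\frac12)^3$.
- For a tensor, $|\cdot|$ is the root of the sum of its squared components. The $L^2$ norm is $\|\cdot\|$, and $\mathcal H^n$ is the Sobolev space of order $n$.
- $({\rm curl}\,h)_{ij}=\epsilon_{ikl}\partial_kh_{lj}$. It equals $+kh_{ij}$ for right-handed waves and $-kh_{ij}$ for left-handed waves.
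- $A\le A'$ means $(\psi,A\psi)\le(\psi,A'\psi)$ for all $\psi\in\mathcal H^1$.
- $C$ denotes positive absolute constants, which may change from line to line.

## 2 Gravitational leptogenesis

We consider the smooth metric

$$ds^2=a^2(\eta)\left[-d\eta^2+\gamma_{ij}dx^idx^j\right],\qquad \gamma=e^{2\zeta}e^{h},\qquad h_{ii}=\partial_jh_{ij}=0 .\tag{2.1}$$

The scale factor drops out of the massless Dirac equation. We take $\gamma_{ij}=\delta_{ij}$ near the initial time $\eta_i$, and $\gamma$ static near the final time $\eta_f$, as for modes frozen outside the horizon. The evolution in between is arbitrary.

Let $H(\eta)$ be the Dirac operator of $\gamma(\eta)$, with the sign chosen so that it is the Hamiltonian of a right-handed Weyl fermion. Start from the vacuum, and let $N$ be the number of particles minus antiparticles at $\eta_f$. A zero mode is counted as a particle level.

We use two results of Refs. [14, 15]. First, $N$ equals the spectral flow of $H(\eta)$, that is, the number of levels crossing zero upward minus the number crossing downward. Second, with the sign convention of Ref. [11] for $R\tilde R$,

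$$N+Q^{(\rm v)}=Q\equiv-\frac1{384\pi^2}\int d^4x\sqrt{-g}\,R\tilde R,\qquad Q^{(\rm v)}=-\frac{\eta_H+\dim\ker H}{2}\bigg|_{\eta_f}.\tag{2.2}$$

Here $\eta_H$ is the eta invariant and $Q^{(\rm v)}$ is the vacuum charge. All three quantities change sign for a left-handed fermion. The lepton number in the Standard Model is therefore $-3Q$, of which $-3N$ is carried by particles.

The total charge $Q$ is the Chern–Simons functional of the final slice. Its expansion is the usual estimate of gravitational leptogenesis [6, 11],

$$Q=\frac1{384\pi^2}\int d^3x\,({\rm curl}\,h)_{ij}({\rm curl}^2h)_{ij}+O(h^3).\tag{2.3}$$

Our task is to compute $N$.

## 3 Chirality production as spectral flow

In this section, we reduce the counting of crossings to a comparison with solvable Hamiltonians.

### 3.1 Dirac Hamiltonian and level counting

For a smooth real matrix field $u$, define

$$D[u]\equiv\tfrac12\{\sigma^au_{ai},p_i\}=\sigma^au_{ai}p_i-\tfrac i2\sigma^a\partial_iu_{ai},\qquad H_0\equiv\sigma\cdot p .\tag{3.1}$$

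We use the symmetric frame $E=\gamma^{-1/2}$ and rescale spinors by $(\det\gamma)^{1/4}$. The trace part of the spin connection then symmetrizes the kinetic term, and its totally antisymmetric part gives a scalar:

$$H=D[E]+b,\qquad b=-\tfrac14\epsilon_{abc}(E^{-1})_{cj}E_{ai}\partial_iE_{bj}.\tag{3.2}$$

Consider all operators $A=D[E]+c|p|+G$, where $E(x)$ is symmetric with eigenvalues larger than $|c|$, and $G$ is bounded and Hermitian. They are elliptic, hence self-adjoint on $\mathcal H^1$ with discrete spectrum. They also form a convex set. By homotopy invariance, the spectral flow from $H_0$ to $A$ within this set does not depend on the path. We denote it by $\nu(A)$, so that

$$N=\nu\big(H(\eta_f)\big).\tag{3.3}$$

From now on, all fields are evaluated at $\eta_f$.

Eq. (3.2) gives $H=e^{-\zeta/2}H|_{\zeta=0}\,e^{-\zeta/2}$. The dimension of the kernel is thus constant as $\zeta$ is scaled to zero, and no level crosses. We set $\zeta=0$ without changing $N$.

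The basic property of $\nu$ is the comparison rule

$$A'\le A+F,\quad F\ge0,\quad {\rm rank}\,F\le n\quad\Longrightarrow\quad\nu(A')\le\nu(A)+n .\tag{3.4}$$

Indeed, along the straight path from $A'$ to $A+F$, the levels are analytic [18] and non-decreasing by the Hellmann–Feynman formula. This gives $\nu(A')\le\nu(A+F)$. Eigenvalue interlacing under a perturbation of rank $n$ gives $\nu(A+F)\le\nu(A)+n$.

### 3.2 A solvable example: constant energy bias

For constants $m$ and $|c|<1$, the levels of $H_0+c|p|+m$ are $m+(c\pm1)|p|$. Hence

$$\nu(H_0+c|p|+m)=\begin{cases}\#\{p:(1-c)|p|\le m\},&m\ge0,\\ -\#\{p:(1+c)|p|<|m|\},&m<0.\end{cases}\tag{3.5}$$

A ball of radius $R$ contains $VR^3/6\pi^2+O(\ell^2R^2)$ momenta. This estimate holds for all $R\ge0$, because the ball is empty when $R\ell<\sqrt3\pi$.

Now suppose that, for some $0\le c\le\frac12$ and $\tau\ge0$,

$$\pm(A-H_0-m)\le c|p|+\tau+F_\pm,\qquad F_\pm\ge0,\quad{\rm rank}\,F_\pm\le n .\tag{3.6}$$

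We compare $A$ with $H_0\pm c|p|+m\pm\tau$ by Eqs. (3.4) and (3.5), and find

$$\left|\nu(A)-\frac{Vm^3}{6\pi^2}\right|\le n+C(|m|+\tau)^2\left[V(c|m|+\tau)+\ell^2\right].\tag{3.7}$$

### 3.3 Two operator inequalities

We need two inequalities to bring the GW Hamiltonian into the form (3.6).

**Inequality I.** *Let $X=D[u]+w$, with $u,w$ smooth and real and $|u|\le\delta$. Put*

$$|W|^2=w^2+\tfrac14\sum_a(\partial_iu_{ai})^2 .$$

*For every $\theta>0$ there are bounded operators $F_\pm\ge0$ such that*

$$\pm X\le(\delta+\theta)|p|+F_\pm,\qquad{\rm rank}\,F_\pm\le\frac4{\theta^3}\int d^3x\,|W|^3 .\tag{3.8}$$

This is an estimate of Cwikel–Lieb–Rozenblum type. We prove it in App. A.

**Inequality II.** *Let $Z=D[u]+\nabla\cdot v$, with $u,v$ smooth and real. Suppose that $|u|,|v|\le C\varepsilon^2$ and $|\partial u|,|\nabla\cdot v|\le C\varepsilon^2\kappa$, where $\varepsilon\le1$ and $\kappa>0$. Then*

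$$\pm Z\le C\varepsilon|p|+C\varepsilon^3\kappa .\tag{3.9}$$

To prove it, note that Eq. (3.1) and an integration by parts give, respectively,

$$\|Z\psi\|\le C\varepsilon^2\|(|p|+\kappa)\psi\|,\qquad|(\psi,Z\psi)|\le C\varepsilon^2\|\psi\|\,\|\nabla\psi\|.\tag{3.10}$$

Since $Z$ is symmetric, the first bound implies $\pm Z\le C\varepsilon^2(|p|+\kappa)$. This is the Heinz inequality [18].

Split $\psi=\psi_<+\psi_>$ at $|p|=\kappa$, and write $\mathcal K=(\psi,|p|\psi)$. Then $\|\psi_>\|^2\le\mathcal K/\kappa$ and $\|\nabla\psi_<\|^2\le\kappa\mathcal K$. The Heinz inequality and the two bounds in Eq. (3.10) give, in that order,

$$|(\psi_>,Z\psi_>)|\le C\varepsilon^2\mathcal K,$$

$$|(\psi_>,Z\psi_<)|\le C\varepsilon^2\sqrt{\kappa\mathcal K}\,\|\psi\|,\qquad|(\psi_<,Z\psi_<)|\le C\varepsilon^2\sqrt{\kappa\mathcal K}\,\|\psi\| .$$

Eq. (3.9) follows from $2\varepsilon^2\sqrt{\kappa\mathcal K}\,\|\psi\|\le\varepsilon\mathcal K+\varepsilon^3\kappa\|\psi\|^2$.

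## 4 Level crossing under the parity-violating weak spin-2 field

We now apply these inequalities to GWs, first to a given field and then to a stochastic background.

### 4.1 Dirac equation beyond the linear order

Write $E=e^{-h/2}=1-\frac12h+r$. The symmetry of $E$ gives $\epsilon_{abc}\partial_iE_{bc}=0$, so $E^{-1}$ can be replaced by $E^{-1}-1$ in the expression for $b$. Therefore

$$H=H_0+D[-h/2]+D[r]+b_2+b_3,\qquad b_2=\frac1{16}h_{ij}({\rm curl}\,h)_{ij}.\tag{4.1}$$

Wherever $|h|\le\frac12$, the remainders obey

$$|r|\le C|h|^2,\qquad|\partial r|\le C|h||\partial h|,\qquad|b_3|\le C|h|^2|\partial h| .$$

The first two terms of Eq. (4.1) form the linearized Hamiltonian studied in Ref. [11]. For $X=D[-h/2]$, transversality gives $W=0$, so $F_\pm=0$ in Eq. (3.8). Eqs. (3.4) and (3.5) then show that

$$\nu\big(H_0+D[-h/2]\big)=0\qquad\text{if }\sup|h|<2 .\tag{4.2}$$

The linearized equation thus has exactly no net level crossing. Any net production comes from the terms it omits.

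A single helical wave shows their effect. Take

$$h_{11}=-h_{22}=\alpha\cos kz,\qquad h_{12}=-\alpha\sin kz .\tag{4.3}$$

Eq. (3.2) gives the constant $b=\frac k2\sinh^2(\alpha/2)\simeq k\alpha^2/8$. This is an energy bias of the kind considered in Sec. 3.2.

### 4.2 A bound for an arbitrary weak field

**Result 1.** *If $\sup|h|\le\frac12$, then*

$$|N|\le\frac13\int d^3x\,|h|^3|\partial h|^3 .\tag{4.4}$$

*In particular, if the integral is smaller than 3, then $N=0$ and the vacuum carries the whole charge.*

To prove this, put $d=e^{|h|/2}-1\le0.57|h|$. The exponential series gives

$$|E^{\pm1}-1|\le d,\qquad|\partial E|\le\tfrac12e^{|h|/2}|\partial h|,\qquad|\partial r|\le\tfrac12d\,|\partial h| .$$

The operator norm of $E$ is at most $e^{|h|/2}$. Contracting two indices with $\epsilon_{abc}$ increases a tensor norm by a factor of at most $\sqrt2$. Hence $|b|\le\frac{\sqrt2}8d\,e^{|h|}|\partial h|$.

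Transversality gives $\partial_iE_{ai}=\partial_ir_{ai}$, whose norm is at most $\sqrt3|\partial r|$. For $X=H-H_0=D[E-1]+b$ we obtain

$$|W|^2\le\left(\frac e{32}+\frac3{16}\right)d^2|\partial h|^2\le\big(0.3\,|h||\partial h|\big)^2 .$$

Apply Eq. (3.8) with $\delta=0.285$ and $\theta=0.7$. Since $\delta+\theta<1$, Eq. (3.5) gives $\nu(H_0\pm(\delta+\theta)|p|)=0$. By Eq. (3.4), $|N|$ is at most the larger of the ranks of $F_\pm$. Finally, $4(0.3/0.7)^3=108/343<1/3$, which proves Eq. (4.4).

### 4.3 The density of level crossings

We separate $b_2$ into its spatial mean and a divergence:

$$m=\frac1V\int d^3x\,b_2,\qquad b_2=m+\nabla\cdot v,\qquad v=\nabla\nabla^{-2}(b_2-m).\tag{4.5}$$

The mean $m$ agrees with the shift of the lowest level found in Ref. [16], specialized to transverse-traceless fields.

**Result 2.** *Suppose that $|h|\le\varepsilon$, $|\partial h|\le\varepsilon\kappa$ and $|v|\le\varepsilon^2$, with $\varepsilon$ below an absolute constant. Then*

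$$\left|\frac NV-\frac{m^3}{6\pi^2}\right|\le C\left(\varepsilon^7\kappa^3+\frac{\varepsilon^4\kappa^2}{\ell}\right).\tag{4.6}$$

The hypotheses hold for any fixed smooth periodic GW pattern, repeated to fill an arbitrarily large box, with $\varepsilon$ proportional to its amplitude.

For the proof, write

$$H-H_0-m=D[-h/2]+\big(D[r]+\nabla\cdot v\big)+b_3 .\tag{4.7}$$

Inequality I with $W=0$ gives $\pm D[-h/2]\le\varepsilon|p|$. Inequality II applies to the bracket, and $|b_3|\le C\varepsilon^3\kappa$. Thus Eq. (3.6) holds with $c=C\varepsilon$, $\tau=C\varepsilon^3\kappa$ and $n=0$. Since $|m|\le C\varepsilon^2\kappa$, Eq. (3.7) gives Eq. (4.6).

For the helical wave (4.3), we have $v=0$ and $m=k\alpha^2/8$. In infinite volume and at leading order,

$$\frac NV=\frac{k^3\alpha^6}{3072\pi^2},\qquad\frac QV=\frac{k^3\alpha^2}{192\pi^2},\qquad\frac NQ=\frac{\alpha^4}{16}.\tag{4.8}$$

The sixth power in Eq. (4.4) therefore cannot be improved. Unlike the Bianchi type-IX case, there is no threshold amplitude for crossing in infinite volume.

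### 4.4 Stochastic chiral gravitational waves

Inflationary GWs are described by a Gaussian field,

$$h_{ij}=V^{-1/2}\sum_{\mathbf k\ne0}\sum_{s={\rm R,L}}\sqrt{P_s(\mathbf k)}\;g_s(\mathbf k)\,e^s_{ij}(\mathbf k)\,e^{i\mathbf k\cdot\mathbf x}.\tag{4.9}$$

Here $e^s$ are helicity tensors of unit norm. The $g_s$ are standard complex Gaussians, independent apart from the reality condition. We assume that the $P_s$ are even, bounded, piecewise continuous, and zero for $k>\kappa$.

Let $\mathcal P_s(k)$ be the angular average of $k^3P_s/2\pi^2$. Put $\Delta\mathcal P=\mathcal P_{\rm R}-\mathcal P_{\rm L}$ and $P=P_{\rm R}+P_{\rm L}$. We measure the amplitude by

$$\varepsilon^2=\max\left\{\int\frac{d^3k}{(2\pi)^3}P(\mathbf k),\ \sup_{\mathbf k}\frac{k^3P(\mathbf k)}{2\pi^2}\right\}.\tag{4.10}$$

The first entry is the ensemble average $\langle h_{ij}h_{ij}\rangle$ in infinite volume.

**Result 3.** *For $\varepsilon$ below an absolute constant,*

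$$\limsup_{\ell\to\infty}\left\langle\left|\frac NV-\frac1{24576\pi^2}\left[\int dk\,\Delta\mathcal P(k)\right]^3\right|\right\rangle\le C\kappa^3\varepsilon^7\left(\ln\frac1\varepsilon\right)^{7/2}.\tag{4.11}$$

The constant does not depend on the shape of the spectrum. Because the absolute value is inside the average, the formula describes typical realizations as well as the mean.

The leading term is $\bar m^3/6\pi^2$, where

$$\bar m=\lim_{\ell\to\infty}\langle m\rangle=\frac1{16}\int dk\,\Delta\mathcal P .$$

Result 2 does not apply directly, since a Gaussian field becomes large somewhere in a sufficiently large box. In App. B we bound the crossings caused by these rare regions and prove Eq. (4.11).

## 5 Implications for gravitational leptogenesis

### 5.1 Efficiency of level crossing

The cubic term of Eq. (2.3) averages to zero in the Gaussian ensemble. In infinite volume,

$$\frac{\langle Q\rangle}V=\frac1{384\pi^2}\int dk\,k^2\Delta\mathcal P+O(\kappa^3\varepsilon^4).\tag{5.1}$$

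Suppose that this integral is nonzero. At leading order in the amplitude, the fraction of the lepton number carried by particles is

$$\boxed{\ \frac{\langle N\rangle}{\langle Q\rangle}=\frac1{64}\,\frac{\left[\int dk\,\Delta\mathcal P(k)\right]^3}{\int dk\,k^2\,\Delta\mathcal P(k)}\ }\tag{5.2}$$

It is of fourth order in the amplitude, which establishes the vacuum dominance conjectured in Ref. [11].

If $\Delta\mathcal P$ has one sign, Hölder's inequality bounds Eq. (5.2) by $\frac1{64}\left(\int d\ln k\,\Delta\mathcal P\right)^2$. This value is approached by narrow spectra. For a flat spectrum over a wide band, Eq. (5.2) equals $3(\Delta\mathcal P)^2/64$, or about $5\times10^{-22}$ when $|\Delta\mathcal P|=10^{-10}$.

Time-dependent GWs also create particle–antiparticle pairs at second order in $h$ [19]. This is consistent with our result, because pairs do not change $N$.

### 5.2 The vacuum charge in a hot plasma

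We next ask whether the small factor (5.2) also enters the baryon number. We use the approximation in which the ratio $28/79$ is derived [7]: an ideal gas in chemical equilibrium. The final geometry is held fixed, and the comoving temperature $T$ is taken large.

Induced fermion numbers are known to disappear at high temperature in soliton backgrounds [20]. The same happens here. With $f(x)=(e^{x/T}+1)^{-1}$, the total equilibrium charge of one Weyl species is

$$Q_{\rm eq}(T,\mu)=Q^{(\rm v)}+\sum_{\lambda\ge0}f(\lambda-\mu)-\sum_{\lambda<0}f(\mu-\lambda),\tag{5.3}$$

where $\lambda$ runs over the levels of $H$.

Let $K(t)={\rm Tr}\,He^{-tH^2}$. Bismut and Freed [21] proved that, for the Dirac operator on a closed odd-dimensional spin manifold, $K(t)=O(t^{1/2})$ as $t\to0$, and

$$\eta_H=\int_0^\infty dt\,(\pi t)^{-1/2}K(t).\tag{5.4}$$

Since $K$ decays exponentially at large $t$, the constant $M=\sup_tt^{-1/2}|K(t)|$ is finite.

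Put $\omega_n=(2n+1)\pi T$ and $\Theta(t)=2T\sum_{n\in\mathbb Z}e^{-t\omega_n^2}$. The Matsubara sum $\tanh(\lambda/2T)=2T\sum_n\lambda/(\lambda^2+\omega_n^2)$ gives

$${\rm sgn}(\lambda)f(|\lambda|)=\frac12\int_0^\infty dt\,\lambda e^{-t\lambda^2}\left[(\pi t)^{-1/2}-\Theta(t)\right].\tag{5.5}$$

By Poisson summation, the bracket is exponentially small as $t\to0$. We may therefore sum over $\lambda$ under the integral. At $\mu=0$ the zero modes cancel in Eq. (5.3), and the first term of Eq. (5.5) cancels $-\eta_H/2$. What remains is

$$Q_{\rm eq}(T,0)=-\frac12\int_0^\infty dt\,K(t)\Theta(t),\qquad|Q_{\rm eq}(T,0)|\le\frac{\sqrt\pi}2MT\sum_n|\omega_n|^{-3}\le\frac{CM}{T^2}.\tag{5.6}$$

Weyl's law gives, uniformly for bounded $\mu$,

$$\partial_\mu Q_{\rm eq}=\frac1{4T}\sum_\lambda{\rm sech}^2\frac{\lambda-\mu}{2T}=\frac{VT^2}6\,[1+o(1)] .$$

Integrating in $\mu$, we obtain the following statement for either handedness.

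**Result 4.** *For a fixed static geometry and bounded $\mu$, as $T\to\infty$,*

$$Q_{\rm eq}(T,\mu)=\frac{VT^2\mu}6\,[1+o(1)]+O(T^{-2}).\tag{5.7}$$

The familiar relation between charge and chemical potential thus holds for the *total* charge. At $\mu=0$, the thermal occupation of the asymmetric spectrum cancels the vacuum charge.

The Higgs field has no spectral asymmetry and keeps its usual susceptibility. The equilibrium conditions are therefore the standard ones [7]. With chemical potentials averaged over generations, Yukawa and sphaleron equilibrium give

$$\mu_{u,d}=\mu_q\pm\mu_H,\qquad\mu_e=\mu_l-\mu_H,\qquad\mu_l=-3\mu_q .$$

At leading order and in units of $VT^2/6$, the total charges are

$$B=12\mu_q,\qquad L=-27\mu_q-3\mu_H,\qquad Y=24\mu_q+14\mu_H .$$

Imposing $Y=0$ and $B-L=3Q$, we find

$$\lim_{T\to\infty}B=\frac{28}{79}\cdot3\left(N+Q^{(\rm v)}\right).\tag{5.8}$$

The vacuum charges of left- and right-handed quarks cancel, so this baryon number is carried entirely by particles. In this regime, the efficiency factor that multiplies the baryon yield in Ref. [13] equals one.

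## 6 Summary and Discussion

We have determined how the anomalous charge produced by weak chiral GWs is divided. The linearized Dirac equation gives no net level crossing. At second order, the GW helicity shifts the long-wavelength levels by $m$, and a sphere of radius $|m|$ in momentum space crosses zero. The net particle density is $m^3/6\pi^2$, of sixth order in the amplitude, and the remaining charge is stored in the vacuum. Nevertheless, a hot ideal plasma in equilibrium converts the whole charge at the standard ratio.

These statements have definite limits. The GWs were treated as a classical field with a cutoff, so we have not addressed the renormalization of graviton vacuum fluctuations. Eq. (5.8) assumes equilibrium in a static geometry and says nothing about the rate at which equilibrium is reached. If the GWs evolve further before sphalerons freeze out, $B-L$ continues to change according to the anomaly equation. Following that stage in real time, with interactions, is a natural next step.

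## A Proof of Inequality I

**A density bound.** Let $f_1,\dots,f_n$ be orthonormal spinors. Put $\psi_j=|p|^{-1}f_j$ and $\rho=\sum_j|\psi_j|^2$. We first show that

$$\int d^3x\,\rho^3\le15n .\tag{A.1}$$

This is a torus version of Lieb's inequality [22]. We follow Rumin's method [23], to check that the constant is independent of $\ell$.

The lattice cell centered at $p$ contains only points $q$ with $|q|\le2|p|$. Hence

$$\frac2V\sum_{|p|\le R}\frac1{p^2}\le8\int_{|q|\le2R}\frac{d^3q}{(2\pi)^3q^2}=\frac{8R}{\pi^2}\le R .$$

Split each $\psi_j$ at $p^2=t$. Let $\rho_<$ and $\rho_>$ be the densities of the low and high parts. Bessel's inequality and the last estimate give $\rho_<\le t^{1/2}$. The triangle inequality then gives $\sqrt{\rho_>}\ge\sqrt\rho-t^{1/4}$. Therefore

$$n=\sum_j\|\nabla\psi_j\|^2=\int_0^\infty dt\int d^3x\,\rho_>\ \ge\int d^3x\int_0^{\rho^2}dt\,(\sqrt\rho-t^{1/4})^2=\frac1{15}\int d^3x\,\rho^3 .$$

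**Counting the exceptional directions.** By Eq. (3.1),

$$X=\sigma^au_{ai}p_i+W,\qquad W=w-\tfrac i2\sigma^a\partial_iu_{ai},\qquad W^\dagger W=|W|^2 .$$

The Cauchy–Schwarz inequality gives $\|\sigma^au_{ai}p_i\psi\|\le\delta\|\nabla\psi\|$.

Consider $\hat X=|p|^{-1/2}X|p|^{-1/2}$. It is a self-adjoint pseudodifferential operator of order zero, and its principal symbol has norm at most $\delta$. Thus $\hat X-y$ is elliptic for $y>\delta$. The spectrum above $\delta+\theta$ therefore consists of finitely many eigenvalues $y_1,\dots,y_n$, with smooth orthonormal eigenfunctions $\phi_j$.

Setting $\xi_j=|p|^{1/2}\phi_j$, we have

$$X\le(\delta+\theta)|p|+F_+,\qquad F_+=\sum_{j=1}^n(y_j-\delta-\theta)\,|\xi_j\rangle\langle\xi_j| .$$

It remains to bound $n$. Note that $X|p|^{-1}\xi_j=y_j\xi_j$. Take the trace of $X|p|^{-1}$ on the span of the $\xi_j$, using an orthonormal basis $f_j$ of this span. This gives

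$$n(\delta+\theta)\le\sum_jy_j=\sum_j(f_j,X\psi_j)\le n\delta+\sqrt n\left(\int|W|^2\rho\right)^{1/2}.$$

Hölder's inequality and Eq. (A.1) yield

$$n\theta\le15^{1/6}\,n^{2/3}\left(\int|W|^3\right)^{1/3}.$$

Thus $n\le\sqrt{15}\,\theta^{-3}\int|W|^3$, and $\sqrt{15}<4$. The same argument applies to $-X$, which proves Eq. (3.8).

## B Rare regions of the Gaussian field

Here we prove Eq. (4.11). We set $\kappa=1$, and take $\ell$ large enough that $V^{-1}\sum_{\mathbf k}P\le2\varepsilon^2$.

**Moments.** Wick's theorem gives

$$\langle|v(x)|^2\rangle\le\frac C{V^2}\sum_{\mathbf k+\mathbf k'\ne0}P(\mathbf k)P(\mathbf k')\frac{(k+k')^2}{q^2},\qquad q=|\mathbf k+\mathbf k'| .$$

For $q\ge k/2$, the fraction is at most 25. For $q<k/2$, we use

$$k'\le\tfrac32k,\qquad P(\mathbf k')\le C\varepsilon^2k^{-3},\qquad\frac1V\sum_{0<q<k/2}q^{-2}\le Ck .$$

Both regions give $\langle|v|^2\rangle\le C\varepsilon^4$. Derivatives of fixed order obey the same estimate, since $q\le2$.

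Wick's theorem also gives ${\rm Var}(m)\le CV^{-2}\sum_{\mathbf k}P^2$, which tends to zero as $\ell\to\infty$.

A polynomial $\Phi$ of degree $j$ in Gaussian variables obeys the hypercontractive bound [24]

$$\langle|\Phi|^n\rangle^{1/n}\le(n-1)^{j/2}\langle|\Phi|^2\rangle^{1/2},\qquad n\ge2 .\tag{B.1}$$

Hence $\langle|m-\bar m|^3\rangle\to0$. Note also that $|\bar m|\le\varepsilon^2/16$.

Tile the torus by equal cubes $U$ of side between 1 and 2. Let $U^*$ be the union of $U$ and its 26 neighbors, and define

$$S_U=\varepsilon^{-1}\left(\|h\|_{C^3(U^*)}+\|v\|_{C^3(U^*)}^{1/2}\right).$$

The embedding $\mathcal H^5\subset C^3$, Minkowski's inequality and Eq. (B.1) give $\langle S_U^n\rangle^{1/n}\le C\sqrt n$. Therefore

$$\langle e^{c_0S_U^2}\rangle\le C\tag{B.2}$$

for an absolute constant $0<c_0\le1$.

**Truncation.** Put

$$\bar\varepsilon=\varepsilon\sqrt{(20/c_0)\ln(1/\varepsilon)},\qquad\tau_0=\bar\varepsilon^3 .$$

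Call $U$ bad if $\varepsilon S_U>\bar\varepsilon$, and good otherwise. By Eq. (B.2), a given cube is bad with probability at most $C\varepsilon^{20}$. Let $\Omega$ be the union of $U^*$ over all bad cubes.

Choose a smooth partition of unity $\varphi_U\ge0$, supported in $U^*$, with uniformly bounded derivatives. Set $\chi=\sum_{U\,\rm good}\varphi_U$. Then $\chi=1$ outside $\Omega$. On the support of $\chi$, we have $|h|,|\partial h|\le\bar\varepsilon$ and $|v|,|\partial v|\le\bar\varepsilon^2$. Define

$$\tilde H=H_0+m+D[-\chi h/2]+\big(D[\chi r]+\nabla\cdot(\chi v)\big)+\chi b_3 .\tag{B.3}$$

Its principal coefficient is $1-\chi+\chi E>0$, so $\nu(\tilde H)$ is defined.

For the term $D[-\chi h/2]$, transversality leaves only derivatives of $\chi$ in $W$. Thus $W$ is supported in $\Omega$, and $|W|\le C\bar\varepsilon$. Inequality I with $\theta=\bar\varepsilon$ gives ranks at most $C|\Omega|$. Inequality II applies to the bracket, and $|\chi b_3|\le C\bar\varepsilon^3$. Eq. (3.7) now yields

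$$\left|\nu(\tilde H\pm\tau_0)-\frac{Vm^3}{6\pi^2}\right|\le C|\Omega|+C(|m|+\bar\varepsilon^3)^2\left[V(\bar\varepsilon|m|+\bar\varepsilon^3)+\ell^2\right].\tag{B.4}$$

**Removing the truncation.** By Eq. (4.7), $Z=H-\tilde H$ is a first-order differential operator supported in $\Omega$. Put $A_s=\tilde H+sZ$. Integrating the Hellmann–Feynman formula along each level gives the spectral averaging identity [25]

$$\int_{t_1}^{t_2}dt\,\big[\nu(H+t)-\nu(\tilde H+t)\big]=\int_0^1ds\sum_{-t_2<\lambda_j(s)<-t_1}(\psi_j,Z\psi_j).\tag{B.5}$$

Here $\lambda_j(s)$ and $\psi_j$ are the levels and orthonormal eigenfunctions of $A_s$. We bound the right-hand side by a local estimate.

Write $A_s=\sigma^aE^{(s)}_{ai}p_i+W^{(s)}$. At each point, $E^{(s)}$ is a convex combination of $1$ and $e^{-h/2}$. On $U^*$, its inverse, its $C^3$ norm and the $C^2$ norm of $W^{(s)}$ are all bounded by $Ce^{CS_U}$. The constant $m$ is included in this bound, because $m=b_2-\nabla\cdot v$ at every point.

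For $\phi$ compactly supported in $U^*$, expand $\|\sigma^aE^{(s)}_{ai}p_i\phi\|^2$ using $\sigma^a\sigma^b=\delta_{ab}+i\epsilon_{abc}\sigma^c$. The first part is $\|E^{(s)}\nabla\phi\|^2$. The second is antisymmetric in the two derivatives, so an integration by parts bounds it by $Ce^{CS_U}\|\phi\|\|\nabla\phi\|$. It follows that

$$\|\phi\|_{\mathcal H^1}\le Ce^{CS_U}\big(\|A_s\phi\|+\|\phi\|\big).$$

Apply this estimate to a smooth spinor and its first two derivatives, with nested cutoffs between $U$ and $U^*$. Iteration and Sobolev embedding give

$$\|\psi\|_{C^1(U)}\le C\|\psi\|_{\mathcal H^3(U)}\le Ce^{CS_U}\sum_{n=0}^3\|A_s^n\psi\|_{L^2(U^*)} .$$

On the span of the eigenfunctions with $|\lambda_j|\le1$, the last sum is at most $4\|\psi\|$. Evaluation of a component of $\psi$ or $\nabla\psi$ at $x\in U$ is therefore a linear functional of norm at most $Ce^{CS_U}$ on that span. Computing this norm in the basis $\psi_j$ gives

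$$\sum_{|\lambda_j|\le1}\left(|\psi_j(x)|^2+|\nabla\psi_j(x)|^2\right)\le Ce^{CS_U}.$$

The coefficients of $Z$ on $U$ are also bounded by $Ce^{CS_U}$. For $-1\le t_1<t_2\le1$, the modulus of Eq. (B.5) is thus at most

$$\mathcal R=C\sum_{U\subset\Omega}e^{CS_U}.$$

Choose the intervals $(0,\tau_0)$ and $(-\tau_0,0)$ in Eq. (B.5). Since $\nu(A+t)$ is non-decreasing in $t$,

$$\nu(\tilde H-\tau_0)-\frac{\mathcal R}{\tau_0}\le N\le\nu(\tilde H+\tau_0)+\frac{\mathcal R}{\tau_0}.\tag{B.6}$$

**Averaging.** A given cube lies in $\Omega$ with probability at most $C\varepsilon^{20}$. The Cauchy–Schwarz inequality and Eq. (B.2) give

$$\langle|\Omega|\rangle\le CV\varepsilon^{20},\qquad\frac{\langle\mathcal R\rangle}{\tau_0}\le\frac{CV\varepsilon^{10}}{\bar\varepsilon^3}\le CV\varepsilon^7 .$$

Combine Eqs. (B.4) and (B.6), divide by $V$, and let $\ell\to\infty$. Since $\langle|m-\bar m|^3\rangle\to0$, we obtain

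$$\limsup_{\ell\to\infty}\left\langle\left|\frac NV-\frac{\bar m^3}{6\pi^2}\right|\right\rangle\le C\bar\varepsilon^7,$$

which is Eq. (4.11).
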